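\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\overline{\mathcal{R}}}
\newcommand{\sR}{\overline{\mathbf{R}}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dr}{\delta_0^{\mathrm{ram}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}

\title{The Kodaira dimension of the universal Prym variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every genus, the Kodaira dimension of the two universal abelian varieties over the moduli space $\cR_g$ of Prym curves. The universal Prym variety is uniruled for $g\leq 7$ and has Kodaira dimension $3g-3$ for $g\geq 8$. The universal Jacobian over $\cR_g$ is uniruled for $g\leq 5$ and has Kodaira dimension $0$ for $g=6$, $11$ for $g=7$ and $3g-3$ for $g\geq 8$. In the critical genus $8$, where the Prym--Green conjecture fails, we combine a divisor extracted from Bud's Hurwitz divisor with the theta divisor of the Mukai bundle.
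\end{abstract}

\section{Introduction}

A point $[C,\eta]$ of the moduli space $\cR_g$ is a smooth complex curve of genus $g$ together with a line bundle of order two, or equivalently a connected \'etale double cover $\widetilde C\to C$. It determines two principally polarized abelian varieties: the Jacobian $JC$ and the Prym variety $P(C,\eta)$, of dimension $g-1$. The birational geometry of $\cR_g$ has been studied at length. This space is uniruled for $g\leq 9$, see \cite{FV12}, \cite{FV16b} and \cite{FV24}, and of general type for $g\geq 13$, see \cite{FL}, \cite{Bruns}, \cite{FJP} and, for $g=16$, the recent paper \cite{Far}. Much less is known about the two universal families over it. Farkas and Verra \cite{FV16a} showed that the universal Prym variety is unirational for $g=6$, and deduced the unirationality of the universal abelian variety over $\mathcal{A}_5$.

Over $\mathcal{M}_g$ the corresponding problem is solved. By \cite{FV13} and \cite{BFV}, the universal Jacobian has Kodaira dimension $-\infty$ for $g\leq 9$, $0$ for $g=10$, $19$ for $g=11$ and $3g-3$ for $g\geq 12$. In this article we solve it over $\cR_g$.

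Let $\cX_g^{m,n}$ be the coarse moduli space of Prym curves $[C,\eta]$ together with $m$ points of $JC$ and $n$ points of $P(C,\eta)$. The covering involution acts as $-1$ on the Prym variety, so the general fibre of $\cX_g^{m,n}\to\cR_g$ is $JC^m\times\bigl(P(C,\eta)^n/\pm1\bigr)$. The universal Prym variety is $\mathcal{P}_g=\cX_g^{0,1}$, and the universal Jacobian over $\cR_g$ is $\mathcal{J}_g=\cX_g^{1,0}$.

\begin{theorem}\label{main}
Let $g\geq 2$.
\begin{enumerate}
\item[(i)] The space $\mathcal{P}_g$ is uniruled for $g\leq 7$, and $\kappa(\mathcal{P}_g)=3g-3$ for $g\geq 8$.
\item[(ii)] The space $\mathcal{J}_g$ is uniruled for $g\leq 5$. Moreover,
\[ \kappa(\mathcal{J}_6)=0,\qquad \kappa(\mathcal{J}_7)=11,\qquad \kappa(\mathcal{J}_g)=3g-3\ \text{ for } g\geq 8. \]
The Iitaka fibration of $\mathcal{J}_7$ is the natural rational map to the moduli space of Nikulin surfaces of genus $7$.
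\item[(iii)] If $g\geq 6$ and $m+n\geq 2$, then $\kappa(\cX_g^{m,n})=3g-3$.
\end{enumerate}
\end{theorem}

The value $3g-3$ is the largest possible, since the fibres over $\cR_g$ have Kodaira dimension zero. In particular $\mathcal{P}_8$ and $\mathcal{P}_9$ are not uniruled, although their bases are. The theorem includes the genera $10$, $11$ and $12$, but it does not determine the Kodaira dimension of $\cR_g$ itself in those genera.

The hardest case is $g=8$. In odd genus one has the difference divisor of Farkas and Ludwig \cite{FL}. In even genus its role is usually played by the Prym--Green locus, but for $g=8$ this locus is the whole moduli space, see \cite{CEFS} and \cite{CFVV}. Bud \cite{Bud} considered an even genus counterpart of the difference divisor. For $g=2i$ and $\mu=(4,2,\ldots,2,-2,\ldots,-2)$, it is the Hurwitz divisor $D(\mu)$ of pairs with $\eta\in 2C+C_{i-2}-C_i$. In genus $8$ the ratio of its $\lambda$ and $\delta_0'$ coefficients is $115/16$, while we need a ratio below $7$. We show that a multiple of $\lambda$ can be subtracted from $\overline D(\mu)$, and we supplement the resulting divisor with one coming from vector bundles of rank two.

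\begin{theorem}\label{divisors}
\begin{enumerate}
\item[(i)] For every $g=2i\geq 4$ there is an effective divisor on $\bR_g$ of class
\[ \frac{i}{2i-1}\binom{2i}{i}\Bigl((6i+3)\lambda-i\,\delta_0'-\cdots\Bigr). \]
\item[(ii)] There is an effective $\mathbb{Q}$-divisor on $\bR_8$ of class $14\lambda-2\delta_0'-\frac72\dr-\cdots$.
\end{enumerate}
In both cases the dots stand for a combination of the remaining boundary classes.
\end{theorem}

The first divisor records the Prym curves for which $\eta$ is a branch point of the difference map $C_i\times C_i\to JC$. The second is obtained by adapting to genus $8$ the construction used in \cite{FJP} for genus $13$ and in \cite{Far} for genus $16$.

To prove Theorem \ref{main}, we first compare pluricanonical forms on $\cX_g^{m,n}$ with sections of an explicit line bundle on $\bR_g$. This requires a twisted form of the extension theorems of \cite{HM} and \cite{FL}. The upper bounds then come from the pencils on Nikulin surfaces studied in \cite{FV12}, and the lower bounds from effective divisors. Our treatment of $g=6$ and $g=7$ is modelled on that of $\mathcal{M}_{10}$ and $\mathcal{M}_{11}$ in \cite{FP} and \cite{FV13}.

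\section{Prym curves and pluricanonical forms}

We fix the notation, and then reduce Theorem \ref{main} to a question about divisors on $\bR_g$.

\subsection{The setting}

We follow \cite{FL}. Let $\sR_g$ be the smooth stack of stable Prym curves, $\bR_g$ its coarse space and $\pi\colon\bR_g\to\bM_g$ the forgetful map. Divisor classes are taken on the stack, with rational coefficients. We have
\[ \pi^*\delta_0=\delta_0'+\delta_0''+2\dr. \]
The other boundary divisors are $\Delta_j$ for $1\leq j\leq g-1$, where $\eta$ is non-trivial only on the component of genus $j$, and $\Delta_{j:g-j}$, where $\eta$ is non-trivial on both components. We call these the \emph{separating} divisors. For $g\geq 5$, the class $\lambda$ and the boundary classes form a basis of $\mathrm{Pic}_\mathbb{Q}(\bR_g)$, see \cite{Put} and \cite[Section 3]{Bud}.

The canonical class of the stack is $K=\pi^*(13\lambda-2\delta)+\dr$, where $\delta$ is the total boundary of $\bM_g$. That of the coarse space is
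\begin{equation}\label{coarse}
K_{\bR_g}=K-\delta_1-\delta_{g-1}-\delta_{1:g-1}.
\end{equation}
The Hodge bundle of the admissible double cover splits into an invariant and an anti-invariant part. Their determinants are $\lambda$ and
\[ \lambda_P=\lambda-\tfrac14\dr. \]
Both classes are nef, and $\lambda$ is big. We set
\[ \Lambda=m\lambda+n\lambda_P,\qquad L_{m,n}=K+\Lambda. \]

We call $\Delta_0''$ and the separating divisors \emph{auxiliary}, and we denote by $U\subset\sR_g$ their complement. We write $D\approx(a;b,c)$ when $D$ has class $a\lambda-b\delta_0'-c\dr$ on $U$. For example,
\[ L_{1,0}\approx(14;2,3),\qquad L_{0,1}\approx\bigl(14;2,\tfrac{13}{4}\bigr),\qquad L_{0,2}\approx\bigl(15;2,\tfrac72\bigr). \]
We denote by $\kappa(U,L_{m,n})$ the Iitaka dimension defined by the sections over $U$. Throughout, $k$ is a sufficiently divisible positive integer.

\subsection{Forms on the total space}

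The stack of admissible double covers is \'etale over $\sR_g$. It carries two semiabelian schemes, the generalized Jacobian of the base curve and the generalized Prym variety. Let $p\colon\cG\to U$ be the fibre product of $m$ copies of the first and $n$ copies of the second, restricted to $U$. The stack $\cG$ is smooth, its coarse space is birational to $\cX_g^{m,n}$, and $K_\cG=p^*L_{m,n}$.

\begin{proposition}\label{upper}
We have $\kappa(\cX_g^{m,n})\leq\kappa(U,L_{m,n})$. If a general point of $U$ lies on a complete curve $\Xi\to U$ with $L_{m,n}\cdot\Xi<0$, then $\cX_g^{m,n}$ is uniruled.
\end{proposition}

\begin{proof}
Let $X$ be a smooth projective model of $\cX_g^{m,n}$. The rational map $\psi\colon\cG\dashrightarrow X$ is generically \'etale and is defined in codimension one. A $k$-canonical form on $X$ therefore pulls back to a regular section of $p^*(kL_{m,n})$. This section comes from $U$, because $p$ is smooth and surjective and its general fibre is proper and connected. The inequality follows.

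For the second statement, assume that $X$ is not uniruled and let $A$ be ample on $X$. By \cite{BDPP}, the class $K_X+\varepsilon A$ is effective for every rational $\varepsilon>0$, and hence so is $K_\cG+\varepsilon\psi^*A$. Thus there is a countable union $W$ of divisors on $\cG$ such that $K_\cG$ has non-negative degree on every complete curve not contained in $W$.

Choose a point $x\in\cG$ over a curve $\Xi$ as in the statement, with $Nx\notin W$ for all $N\geq 1$. Take a curve through $x$ that dominates $\Xi$, and let $\Gamma$ be its smooth completion, replaced if necessary by a finite cover carrying a family of double covers. We obtain a semiabelian scheme over $\Gamma$ with a rational section. This scheme is the identity component of the N\'eron model of its generic fibre, so a positive multiple of the section is regular. The multiple defines a complete curve in $\cG$ which passes through some $Nx$ and dominates $\Xi$. The degree of $K_\cG$ on it is negative, a contradiction.
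\end{proof}

The bound in the other direction is a standard consequence of the logarithmic growth of the Hodge metric. We include the argument.

\begin{proposition}\label{lower}
Let $g\geq 4$ and let $Y\to\bR_g$ be a resolution of singularities. Then $\kappa(\cX_g^{m,n})\geq\kappa(Y,K_Y+\Lambda)$.
\end{proposition}

\begin{proof}
A section $s$ of $k(K_Y+\Lambda)$ defines a rational $k$-canonical form $\tilde s$ on a smooth projective model $X$. We check that it is regular along each prime divisor $E\subset X$.

Suppose that $E$ dominates $Y$. Over a dense open subset of $Y$, the space $\cX_g^{m,n}$ is smooth, or locally the quotient of a smooth variety by an involution whose fixed locus has codimension at least $3$. Such singularities are canonical, so $\tilde s$ is regular along $E$.

Otherwise, after blowing up $X$ and $Y$, we may assume that $E$ dominates a divisor $\{t=0\}$ of $Y$. The section $s$ remains regular. Put $e=\ord_E(t)\geq 1$. Near a general point of $\{t=0\}$, the Hodge norm of a local generator of $k\Lambda$ is bounded by a power of $|\log|t||$. Integrating first along the fibres, we see that $|\tilde s|^{2/k}|t|^{-2+2\varepsilon}$ is integrable over a neighbourhood of this point for every $\varepsilon>0$. Hence
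\[ \tfrac1k\ord_E(\tilde s)-e(1-\varepsilon)>-1, \]
and letting $\varepsilon\to0$ gives $\ord_E(\tilde s)\geq k(e-1)\geq 0$.
\end{proof}

\subsection{The singularities of $\bR_g$}

The extension theorem of \cite{FL} concerns pluricanonical forms, and we need a version twisted by $\Lambda$. We deduce it from two facts. By \cite[Theorem 6.7]{FL}, for $g\geq 4$ a non-canonical point of $\bR_g$ has an elliptic tail of $j$-invariant $0$ on which $\eta$ is trivial. By \cite[Section 1, Proposition 3]{HM}, an automorphism of order at least $3$ of a smooth curve of genus at least $2$ has Reid--Tai sum at least $1$ on the deformation space of the curve.

\begin{proposition}\label{extension}
Let $g\geq 4$ and let $s$ be a section of $kL_{m,n}$ on $\sR_g$. Assume that $s$ vanishes to order at least $k$ along $\Delta_1$ and $\Delta_{1:g-1}$, and to order at least $7k$ along $\Delta_{g-1}$. Then $s$ is a regular section of $k(K_Y+\Lambda)$ on any resolution $Y$ of $\bR_g$.
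\end{proposition}

\begin{proof}
By (\ref{coarse}), $s$ is a section of $k(K_{\bR_g}+\Lambda)$. It is therefore regular along every divisorial valuation whose centre is not contained in the non-canonical locus.

Locally $\bR_g$ is a quotient $V/G$ of a deformation space by a finite group, and $k\Lambda$ is trivial. Let $v$ be a divisorial valuation over $V/G$, and extend it to a valuation $w$ over $V$ with ramification index $e$. If $e=1$ there is nothing to prove. Otherwise, let $\sigma$ be the generator of the inertia group which multiplies a uniformizer by $\exp(2\pi\sqrt{-1}/e)$. Choose coordinates $z_j$ on $V$ with
\[ \sigma^*z_j=\exp(2\pi\sqrt{-1}\,a_j)z_j,\qquad 0\leq a_j<1, \]
so that $w(z_j)\geq ea_j$. Let $\mathrm{wt}$ be the monomial valuation with weights $a_j$. It does not depend on the choice of such coordinates, and its centre is the fixed locus of $\sigma$. Write $s=\phi\cdot(\bigwedge_j dz_j)^k$ and set
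\[ \nu(\sigma)=\sum_j a_j+\frac{\mathrm{wt}(\phi)}{k}. \]
Then
\[ \frac{\ord_v(s)}{k}+1=\frac1e\Bigl(\frac{\ord_w(s)}{k}+1\Bigr)\geq\nu(\sigma), \]
and it suffices to prove $\nu(\sigma)\geq 1$.

On invariant functions, $\mathrm{wt}$ is a positive integer multiple $c\,v_0$ of a normalized divisorial valuation, and $\nu(\sigma)=c\,(\ord_{v_0}(s)/k+1)$. We are therefore done unless the general point of the fixed locus is non-canonical. In that case we compute $\nu(\sigma)$ at this general point. The corresponding curve has an elliptic tail $E$ with $j(E)=0$ on which $\eta$ is trivial. Let $F$ be the normalization of the component to which it is attached.

Any $r$ coordinates that are cyclically permuted up to scalars contribute at least $(r-1)/2$ to $\sum a_j$. If $\sigma$ moves $E$, then the moduli of the permuted tails and the parameters of their nodes contribute at least $1/2$ each. So we may assume that $\sigma$ preserves $E$, and hence also $F$. Along the fixed locus, $j(E)$ is constant and the node of attachment is not smoothed. Consequently the modulus of $E$ has weight at least $1/3$, and the parameter $t$ of the node has weight $a_t>0$. Since $t^{7k}$ divides $\phi$, we get
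\[ \nu(\sigma)\geq\tfrac13+8a_t. \]

Let $r$ be the order of $\sigma$ on $F$, which is also its order on the tangent line of $F$ at the node. If $r$ divides $12$, then $a_t\geq 1/12$ and $\nu(\sigma)\geq 1$. If not, then $r\geq 5$ and $F$ is not elliptic. When $F$ is rational, one of its special points has an orbit of length $r$. At least three nodes are then cyclically permuted, and they contribute at least $1$. When $F$ has genus at least $2$, its deformation space contributes at least $1$.
\end{proof}

\section{Test curves}

The curves of this section serve two purposes. They give the upper bounds in Theorem \ref{main}, and they control the coefficients of the auxiliary divisors. Intersection numbers that are not listed are $0$.

\subsection{Elliptic pencils}

Attaching a pencil of plane cubics to a fixed curve of genus $g-1$ gives three curves in $\bR_g$, which sweep out $\Delta_{g-1}$, $\Delta_1$ and $\Delta_{1:g-1}$. By \cite[Section 3.1]{Bud}, their intersection numbers are
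\[
\begin{array}{lllll}
A_{g-1}: & \lambda=1, & \delta_0'=12, & & \delta_{g-1}=-1,\\
A_1: & \lambda=3, & \delta_0''=12, & \dr=12, & \delta_1=-3,\\
A_{1:g-1}: & \lambda=3, & \delta_0'=12, & \dr=12, & \delta_{1:g-1}=-3.
\end{array}
\]

\begin{corollary}\label{reduction}
Let $g\geq 4$ and $m+n\leq 2$. Then $\kappa(\cX_g^{m,n})\geq\kappa(\bR_g,L_{m,n})$. If $L_{m,n}$ is big, then $\kappa(\cX_g^{m',n'})=3g-3$ for all $m'\geq m$ and $n'\geq n$.
\end{corollary}

\begin{proof}
We compute
\[ L_{m,n}\cdot A_{g-1}=m+n-9,\qquad L_{m,n}\cdot A_1=L_{m,n}\cdot A_{1:g-1}=3m-15. \]
Hence every section of $kL_{m,n}$ vanishes to order at least $7k$ along $\Delta_{g-1}$, and at least $3k$ along the other two divisors. The first statement now follows from Propositions \ref{extension} and \ref{lower}. If $L_{m,n}$ is big, then so is $K_Y+\Lambda$, and it stays big when the nef classes $\lambda$ and $\lambda_P$ are added. We conclude by Propositions \ref{lower} and \ref{upper}.
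\end{proof}

\subsection{Nikulin pencils}

A Nikulin surface of genus $g$ is a polarized $K3$ surface $(S,\cO_S(C))$ containing eight disjoint smooth rational curves which are orthogonal to $C$ and whose sum is divisible by $2$. Half of this sum restricts to a line bundle of order two on $C$. Let $\mathcal{F}_g^{\mathfrak N}$ be the $11$-dimensional moduli space of the standard Nikulin surfaces considered in \cite{FV12}. The linear systems $|C|$ form a $\mathbb{P}^g$-bundle over it, with a rational map $\chi_g$ to $\cR_g$. We use the following results of \cite{FV12}.
\begin{enumerate}
\item[(N1)] The map $\chi_g$ is dominant for $g\leq 5$ and birational for $g=7$.
\item[(N2)] The closure of the image of $\chi_6$ is the ramification divisor $\mathcal{Q}$ of the Prym map $\cR_6\to\mathcal{A}_5$.
\item[(N3)] A general pencil in $|C|$ gives a complete curve $\Xi_g$ in $U$ with
\[ \Xi_g\cdot\lambda=g+1,\qquad \Xi_g\cdot\delta_0'=6g+2,\qquad \Xi_g\cdot\dr=8. \]
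\end{enumerate}
From (N3) we obtain
\begin{equation}\label{nik}
L_{0,1}\cdot\Xi_g=2g-16,\qquad L_{1,0}\cdot\Xi_g=2g-14.
\end{equation}

\subsection{Curves sweeping the auxiliary divisors}

\begin{lemma}\label{aux}
Let $6\leq g\leq 10$ and $m+n=1$. Every section of $kL_{m,n}$ over $U$ extends to $\sR_g$.
\end{lemma}

\begin{proof}
Put $L=L_{m,n}$. For each auxiliary divisor $\Delta$ we give a curve $R$ that sweeps it out, is disjoint from the other auxiliary divisors, and satisfies $R\cdot\Delta<0$ and $R\cdot L\leq 0$. For $\Delta_{g-1}$ and $\Delta_{1:g-1}$ we take $A_{g-1}$ and $A_{1:g-1}$. For the rest, recall that a general curve of genus $2\leq h\leq 9$ moves in a pencil of irreducible curves on a $K3$ surface \cite{Muk88}, and that such a pencil has $\lambda=h+1$ and $\delta_0=6h+18$.

For $\Delta_{g-h}$ with $2\leq h\leq g-1$, attach this pencil at a base point to a fixed Prym curve of genus $g-h$. Then $R\cdot\delta_{g-h}=-1$ and $R\cdot L=2h-20$.

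For $\Delta_{h:g-h}$ with $2\leq h\leq g/2$, attach in the same way the pencil $\Xi_h$, which passes through a general point of $\cR_h$ by (N1). Then $R\cdot\delta_{h:g-h}=-1$ and $R\cdot L\leq 2h-12$.

For $\Delta_0''$, identify two base points of a $K3$ pencil of genus $g-1$, and let $\eta$ be the line bundle of order two obtained by glueing the trivial bundle with a sign at this node. The singular members of the pencil contribute to $\delta_0'$. Then $R\cdot\delta_0''=-2$ and $R\cdot L=2g-20$.

Now let a non-zero section over $U$ have order $d\in\mathbb{Z}$ along $\Delta$. Its divisor is the sum of $d\Delta$, a combination of the other auxiliary divisors, and an effective divisor not containing $\Delta$. Intersecting with $R$ gives $d\,(R\cdot\Delta)\leq k\,(R\cdot L)\leq 0$, so $d\geq 0$.
\end{proof}

Finally, each separating divisor $\Delta$ is swept out by the curves obtained by moving the node along a component of genus at least $2$. These have negative degree on $\Delta$ and degree zero on all other basis elements, see \cite[Section 3.3]{Bud}. We record the consequence.

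\begin{lemma}\label{sign}
If an effective divisor does not contain the separating divisor $\Delta$, then the coefficient of $\Delta$ in its class is at most $0$.
\end{lemma}

\section{Effective divisors}

\subsection{Known divisors}

We list the divisors that we take from the literature, rescaled so that the coefficient of $\delta_0'$ or $\delta_0$ is $-2$. For $g=2i+1$, the closure of the difference divisor $\{\eta\in C_i-C_i\}$ is a positive multiple of
\[ D_g=\Bigl(12+\frac4i\Bigr)\lambda-2\delta_0'-4i\,\delta_0''-\Bigl(2+\frac1i\Bigr)\dr-\cdots, \]
see \cite{FL} and \cite[Section 4.5]{Bud}. For $g=6$ the divisor $\mathcal{Q}$ is irreducible, and by \cite{FL} and \cite{FGSV} we have
\[ D_6:=2\overline{\mathcal{Q}}=14\lambda-2\delta_0'-8\delta_0''-3\dr-\cdots. \]
On $\bM_g$, the Brill--Noether divisor for odd $g\geq 7$ and the Petri divisor for $g=6$, both computed in \cite{EH}, give effective classes
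\[ B_g=\Bigl(12+\frac{24}{g+1}\Bigr)\lambda-2\delta_0-\sum_{j\geq1}b_j\delta_j,\qquad B_6=\frac{47}{3}\lambda-2\delta_0-\sum_{j\geq1}b_j\delta_j, \]
in which all $b_j\geq 4$. For $g=10$, the divisor of curves on $K3$ surfaces \cite{FP} gives an effective class $B_{10}=14\lambda-2\delta_0-\cdots$. For $g\geq 12$ there is an effective divisor of slope less than $7$, see \cite{EH} and, for $g=12$, \cite{FV14}. Hence $14\lambda-2\delta$ is big on $\bM_g$ for $g\geq 12$.

\subsection{The branch divisor of the difference map}

Let $g=2i\geq 4$. By \cite[Theorem 1.1]{Bud}, the pushforward to $\bR_g$ of the Hurwitz space of type $\mu$, taken with unordered simple branch points, has class
\begin{equation}\label{bud}
[\overline D(\mu)]=\frac{1}{2i-1}\binom{2i-1}{i}\Bigl((12i^2+10i-2)\lambda-2i^2\delta_0'-\cdots\Bigr).
\end{equation}
Since $\binom{2i}{i}=2\binom{2i-1}{i}$, Theorem \ref{divisors}(i) follows from (\ref{bud}) and the next statement.

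\begin{proposition}\label{petri}
The class $[\overline D(\mu)]-\binom{2i}{i}\lambda$ is effective on the complement $U'$ of all boundary divisors other than $\Delta_0'$.
\end{proposition}

\begin{proof}
We repeatedly use the following consequence of the Riemann--Hurwitz formula. Curves of genus $h$ with a rational function, up to scalars, having $r$ distinct zeros and poles of prescribed orders depend on $2h-3+r$ parameters. For a general $[C,\eta]\in\cR_h$, the divisors in the class $\eta$ with $r$ distinct points of prescribed multiplicities therefore form a family of dimension at most $r-h$. In particular there are none if $r<h$.

Consider the triples $([C,\eta],D_1,D_2)$, where $[C,\eta]\in U'$ and $D_1,D_2\subset C$ are subschemes of length $i$ with $\mathcal{I}_{D_2}\cong\mathcal{I}_{D_1}\otimes\eta$. They form a closed subset of a product of relative Hilbert schemes. Let $H$ be the normalization of the union of its components that dominate $U'$. The projection $\rho\colon H\to U'$ is proper.

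\smallskip
\textbf{Step I:} \emph{Over a general point of $\Delta_0'$, the schemes $D_1$ and $D_2$ are reduced, disjoint and contained in the smooth locus.}

Let $(C',x,y)$ be the normalization of $C$ and $\eta'$ the pullback of $\eta$. This is a general two-pointed Prym curve of genus $2i-1$. The ideals $\mathcal{I}_{D_j}\cO_{C'}$ define effective divisors $E_1,E_2$ with $\cO(E_1-E_2)\cong\eta'$. By the count above, each of them has degree at least $i$ after their common part is removed.

If the ideals $\mathcal{I}_{D_j}$ were not invertible, then $E_1$ and $E_2$ would have degree $i+1$ and would both contain $x+y$, which is impossible. So the ideals are invertible, and $E_1,E_2$ are disjoint of degree $i$. Such pairs form a family of dimension at most one, which does not depend on $x$ and $y$. Hence neither divisor contains $x+y$, that is, neither $D_j$ contains the node.

Only finitely many of the pairs $(E_1,E_2)$ are non-reduced. The corresponding functions with divisor $2E_1-2E_2$ take different values at the general points $x$ and $y$. On the other hand, for a pair coming from $H$ this function descends to $C$, because $\eta^2$ is trivial. This completes Step I.

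\smallskip
On $\cR_g$, the divisors $D_1$ and $D_2$ can meet only if $\eta\in C_{i-1}-C_{i-1}$, which happens in codimension two. After removing a subset of codimension two from $U'$, we may thus assume that the universal subschemes $\mathcal{D}_1,\mathcal{D}_2$ are disjoint divisors in the smooth locus of the universal curve $f\colon\mathcal{C}\to H$.

\smallskip
\textbf{Step II:} \emph{The evaluation map}
\[ \mathrm{ev}\colon f_*\omega_f\longrightarrow f_*\bigl(\omega_f|_{\mathcal{D}_1+\mathcal{D}_2}\bigr), \]
\emph{between vector bundles of rank $g$, is generically an isomorphism on each component of $H$, and $\deg\rho=\binom{2i}{i}$.}

Over $\cR_g$, the space $H$ parametrizes maps $C\to\mathbb{P}^1$, up to scalars, with divisor $2D_1-2D_2$. The dual of $\mathrm{ev}$ is, up to signs, the differential of the difference map $C_i\times C_i\to JC$. At a general point of $H$, a vector in its kernel gives a tangent vector to this Hurwitz space along which $C$ does not move. Since $\rho$ is generically finite, it is generically \'etale, and the vector is zero. So for general $[C,\eta]$ the fibre of the difference map over $\eta$ is finite and reduced. Its cardinality is the degree of that map, which is $\binom{2i}{i}$.

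\smallskip
\textbf{Step III:} \emph{The class of the degeneracy locus.}

Let $\Gamma_j$ be the discriminant of $\mathcal{D}_j\to H$. Its class is $f_*(\omega_f\cdot\mathcal{D}_j+\mathcal{D}_j^2)$, and by Step I it has no component dominating $\Delta_0'$. At a general point of a component of $\Gamma_1$ over $\cR_g$, exactly two points of $D_1$ coincide, so the map to $\mathbb{P}^1$ has type $\mu$. Deformations of a branched cover are given by deformations of its germs at the ramification points. Within $H$ the germ $z^4$ deforms as $(z^2-\varepsilon)^2$, with $\varepsilon$ a local coordinate, so the discriminant vanishes simply. We obtain $\rho_*\Gamma_1=[\overline D(\mu)]$ on $U'$, and by symmetry the same holds for $\Gamma_2$.

The line bundle $\cO(2\mathcal{D}_1-2\mathcal{D}_2)$ is pulled back from $H$, and the two divisors are disjoint. Hence $f_*(\mathcal{D}_1^2+\mathcal{D}_2^2)=0$. The divisor of $\det(\mathrm{ev})$ therefore has class
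\[ \sum_{j=1}^2\Bigl(f_*(\omega_f\cdot\mathcal{D}_j)-\frac12\Gamma_j\Bigr)-\lambda=\frac12(\Gamma_1+\Gamma_2)-\lambda. \]
It is effective by Step II, and its pushforward is $[\overline D(\mu)]-\binom{2i}{i}\lambda$.
\end{proof}

\subsection{The theta divisor of the Mukai bundle}

Let $\mathbb{G}\subset\mathbb{P}^{14}$ be the Grassmannian of two-dimensional quotients of $\mathbb{C}^6$, with universal quotient $Q$. By \cite{Muk93}, a general curve $C$ of genus $8$ is a linear section of $\mathbb{G}$, and $E=Q|_C$ is the unique stable bundle of rank two on $C$ with $\det E\cong\omega_C$ and $h^0(E)=6$. We first extend this bundle in codimension one.

\begin{lemma}\label{mukai}
For a general curve of genus $8$, the map $\Sym^2H^0(E)\to H^0(\Sym^2E)$ is an isomorphism. Moreover, let $\Delta$ be either $\Delta_0$ or a prime divisor of $\mathcal{M}_8$. After a finite base change, the Mukai bundle extends over the generic point of $\Delta$ to a vector bundle whose special fibre $E_0$ satisfies $\det E_0\cong\omega$ and $H^1(\Sym^2E_0)=0$.
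\end{lemma}

\begin{proof}
Let $C\subset\mathbb{G}$ be a stable curve cut out by seven hyperplanes. By Bott's theorem, for $1\leq j\leq 7$ the bundle $\Sym^2Q(-j)$ has no cohomology, and $H^j(T_\mathbb{G}(-j))=0$. The Koszul resolution of $\cO_C$ then gives
\[ H^0(\Sym^2Q|_C)=\Sym^2\mathbb{C}^6,\qquad H^1(\Sym^2Q|_C)=0,\qquad h^0(T_\mathbb{G}|_C)\leq 35. \]
This proves the first statement. Since $h^0(N_{C/\mathbb{G}})=56$, the last inequality shows that the Kodaira--Spencer map of the family of linear sections has rank $21$. So this family is smooth over the stack of stable curves of genus $8$. It contains irreducible one-nodal curves, for instance in a Lefschetz pencil on a very general $K3$ section of $\mathbb{G}$. This settles the case $\Delta=\Delta_0$.

Now let $\Delta\subset\mathcal{M}_8$, with local parameter $t$. By \cite{Lan}, the Mukai bundle extends to a bundle $\cE$ with semistable special fibre $E_0$. We have $\det E_0\cong\omega$ and $h^0(E_0)\geq 6$. Since $H^1(\Sym^2E_0)$ is dual to the space of traceless endomorphisms of $E_0$, it suffices to arrange that $E_0$ is simple.

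If $E_0$ is not stable, it is an extension of two line bundles $A$ and $A'=\omega\otimes A^{-1}$ of degree $7$, with $h^0(A)=h^0(A')\geq 3$. Curves having a theta characteristic with at least three sections form a locus of codimension $3$ by \cite{Tei}, so $A\not\cong A'$. If the extension does not split, $E_0$ is therefore simple.

If $E_0=A\oplus A'$, let $r$ be the largest integer such that $A$ lifts to a line subbundle of $\cE/t^r\cE$. The lifts are unique because $\mathrm{Hom}(A,A')=0$, and $r$ is finite because the generic fibre is stable. Replace $\cE$ by the preimage of this subbundle. The new special fibre is the extension of $A$ by $A'$ given by the obstruction to lifting $A$ one step further. It does not split, so it is simple.
\end{proof}

\begin{lemma}\label{theta}
For a general $[C,\eta]\in\cR_8$ we have $H^0(C,E\otimes\eta)=0$.
\end{lemma}

\begin{proof}
By \cite{Ray}, the locus $\{\xi\in JC : H^0(E\otimes\xi)\neq0\}$ is the zero set of a non-zero section of a line bundle algebraically equivalent to twice the theta divisor. The theta group acts irreducibly on the sections of this bundle and preserves the subspace of those vanishing on $JC[2]$. This subspace is proper, as the bundle is globally generated, and so it is zero. Hence $H^0(E\otimes\eta)=0$ for some $\eta\in JC[2]$, which is necessarily non-trivial. We conclude by the irreducibility of $\cR_8$.
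\end{proof}

We can now prove Theorem \ref{divisors}(ii).

\begin{proposition}\label{eight}
The class $14\lambda-2\delta_0'-\frac72\dr$ is effective on $U\subset\sR_8$.
\end{proposition}

\begin{proof}
By Lemma \ref{mukai}, after removing a subset of codimension two from $U$ we can find a smooth finite cover $Z\to U$ with the following data: the family $f\colon\mathcal{C}\to Z$ of quasi-stable curves, the Prym line bundle $\boldsymbol{\eta}$, and an extension $\cE$ of the Mukai bundle. The bundle $\cE$ is pulled back from the stable model and satisfies $R^1f_*\Sym^2\cE=0$. Passing to a further cover and twisting by a line bundle from the base, we may assume $\det\cE\cong\omega_f$. It suffices to prove that the class is effective on $Z$.

Put $\gamma=f_*c_2(\cE)$. By \cite[Proposition 1.6]{FL} we have $f_*(c_1(\boldsymbol{\eta})^2)=-\frac12\dr$. The Grothendieck--Riemann--Roch formula gives
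\begin{align*}
c_1(Rf_*\cE)&=2\lambda-\gamma,\\
c_1\bigl(Rf_*(\cE\otimes\boldsymbol{\eta})\bigr)&=2\lambda-\gamma-\tfrac12\dr,\\
c_1(f_*\Sym^2\cE)&=15\lambda-\pi^*\delta_0-4\gamma.
\end{align*}
By Lemma \ref{theta} the complex $Rf_*(\cE\otimes\boldsymbol{\eta})$ is generically exact, so the class
\begin{equation}\label{first}
\gamma-2\lambda+\tfrac12\dr
\end{equation}
is effective.

The sheaf $\mathcal{V}=f_*\cE$ has rank $6$ and is locally free in codimension one. By relative duality it is the dual of $R^1f_*\cE$. Hence $2c_1(\mathcal{V})=2\lambda-\gamma+T$, where $T$ is the effective divisor given by the torsion of $R^1f_*\cE$. The map $\Sym^2\mathcal{V}\to f_*\Sym^2\cE$ is generically an isomorphism by Lemma \ref{mukai}, and its determinant has class
\[ 15\lambda-\pi^*\delta_0-4\gamma-7c_1(\mathcal{V})=8\lambda-\pi^*\delta_0-\tfrac12\gamma-\tfrac72T. \]
It follows that
\begin{equation}\label{second}
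16\lambda-2\pi^*\delta_0-\gamma
\end{equation}
is effective. The sum of (\ref{first}) and (\ref{second}) is the class in the statement.
\end{proof}

\subsection{Conclusions (Proof of Theorem \ref{main})}

\textbf{The uniruled cases.} By (N1), (\ref{nik}) and Proposition \ref{upper}, the space $\mathcal{J}_g$ is uniruled for $g\leq 5$, and $\mathcal{P}_g$ is uniruled for $g\leq 5$ and $g=7$. The space $\mathcal{P}_6$ is unirational by \cite{FV16a}.

\smallskip
\textbf{The cases of Kodaira dimension $3g-3$.} We have $L_{m+1,n-1}=L_{m,n}+\frac14\dr$. By Corollary \ref{reduction}, it is therefore enough to prove that $L_{0,1}$ is big for $g\geq 8$ and that $L_{0,2}$ is big for $g=6,7$.

For $g\geq 12$ this follows from the identity $L_{0,1}=\pi^*(14\lambda-2\delta)+\frac34\dr$.

For $g=6,7,9,11$ we consider the effective class $F=(1-y)D_g+y\,\pi^*B_g$, with $y$ as in the following table.
\[
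\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|}\hline
g & y & F & L\\ \hline
6 & 1/2 & (89/6;\,2,\,7/2) & L_{0,2}\approx(15;\,2,\,7/2)\\ \hline
7 & 7/10 & (29/2;\,2,\,7/2) & L_{0,2}\approx(15;\,2,\,7/2)\\ \hline
9 & 4/7 & (69/5;\,2,\,13/4) & L_{0,1}\approx(14;\,2,\,13/4)\\ \hline
11 & 7/12 & (27/2;\,2,\,13/4) & L_{0,1}\approx(14;\,2,\,13/4)\\ \hline
\end{array}
\]
Since $y\geq 1/2$, Lemma \ref{sign} and the formulas of Section 4.1 show that every auxiliary divisor has coefficient at most $-2$ in $F$. Its coefficient in $L$ is $-2$. So $L-F$ is a positive multiple of $\lambda$ plus an effective boundary divisor, and $L$ is big.

For $g=8$ and $g=10$ there is an effective class $F_1\approx(14;2,c_1)$ with $c_1>13/4$. Indeed, we take $c_1=7/2$ from Proposition \ref{eight} if $g=8$, and $F_1=\pi^*B_{10}$ with $c_1=4$ if $g=10$. Theorem \ref{divisors}(i) gives a second effective class $F_2\approx(12+12/g;2,c_2)$, for some rational number $c_2$. On $U$ we have
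\[ L_{0,1}=(1-\varepsilon)F_1+\varepsilon F_2+\varepsilon\Bigl(2-\frac{12}{g}\Bigr)\lambda+\Bigl((1-\varepsilon)c_1+\varepsilon c_2-\frac{13}{4}\Bigr)\dr. \]
All four coefficients are positive for small $\varepsilon>0$. Hence $\kappa(U,L_{0,1})=3g-3$, and $L_{0,1}$ is big by Lemma \ref{aux}.

\smallskip
In the two remaining cases, Proposition \ref{upper}, Corollary \ref{reduction} and Lemma \ref{aux} give $\kappa(\mathcal{J}_g)=\kappa(U,L_{1,0})$.

\smallskip
\textbf{The space $\mathcal{J}_6$.} On $U$ we have $L_{1,0}=2\overline{\mathcal{Q}}$. By (N2) the irreducible divisor $\overline{\mathcal{Q}}$ is swept out by the curves $\Xi_6\subset U$, and $\overline{\mathcal{Q}}\cdot\Xi_6=-1$ by (\ref{nik}). Every section of $2k\overline{\mathcal{Q}}$ over $U$ therefore vanishes to order at least $2k$ along $\overline{\mathcal{Q}}$. It is then the tautological section times a regular function. Regular functions on $\cR_6$ are constant, because $\cR_6$ is finite over $\mathcal{M}_6$. Hence $\kappa(\mathcal{J}_6)=0$.

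\smallskip
\textbf{The space $\mathcal{J}_7$.} By (N1) we have a dominant rational map $q\colon\bR_7\dashrightarrow\mathcal{F}_7^{\mathfrak N}$ whose general fibre is birational to $\mathbb{P}^7$. Since $L_{1,0}\cdot\Xi_7=0$, the ratio of two non-zero sections of $kL_{1,0}$ is constant on the general line of a general fibre. So the map given by these sections factors through $q$, and $\kappa(U,L_{1,0})\leq 11$.

For the opposite inequality we first show that $q$ is regular along a general $\Xi_7$. The birational map $\chi_7$ is defined along a general line in a general fibre of the $\mathbb{P}^7$-bundle. The canonical class of the bundle has degree $-8$ on this line, and $K\cdot\Xi_7=-8$ by (N3). Thus the line does not meet the ramification divisor of $\chi_7$, and $\chi_7$ is an open immersion near it. It follows that $q$ is regular and constant along $\Xi_7$.

Let $M$ be the pullback under $q$ of a general very ample divisor on a compactification of $\mathcal{F}_7^{\mathfrak N}$. Then $\kappa(U,M)\geq 11$ and $M\cdot\Xi_7=0$. The space $\mathrm{Pic}_\mathbb{Q}(U)$ has dimension three, and the plane orthogonal to $\Xi_7$ is spanned by
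\[ D_7\approx\bigl(\tfrac{40}{3};2,\tfrac73\bigr)\qquad\text{and}\qquad\pi^*B_7\approx(15;2,4). \]
So $M$ is a linear combination of these two effective classes. On $U$ we have
\[ L_{1,0}=\tfrac35D_7+\tfrac25\pi^*B_7, \]
and therefore $L_{1,0}-\varepsilon M$ is effective for small $\varepsilon>0$. We conclude that $\kappa(\mathcal{J}_7)=11$. The pluricanonical maps factor through $\mathcal{J}_7\dashrightarrow\mathcal{F}_7^{\mathfrak N}$, which has irreducible general fibre and is thus the Iitaka fibration. \hfill$\square$

\subsection{Pointed Prym curves}

Let $\cR_{g,n}$ be the moduli space of Prym curves with $n$ ordered points on $C$, and $\widetilde{\cR}_{g,n}$ the moduli space with $n$ ordered points on $\widetilde C$. The unirationality of $\widetilde{\cR}_{6,5}$ is the main step in \cite{FV16a}. From genus $8$ onwards these spaces behave in the opposite way.

\begin{corollary}
Let $g\geq 8$. Then $\widetilde{\cR}_{g,n}$ is of general type for $n\geq g-1$, and $\cR_{g,n}$ is of general type for $n\geq g$.
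\end{corollary}

\begin{proof}
Let $\iota$ be the covering involution. Sending $(x_1,\ldots,x_{g-1})$ to the class of $2\sum_j(x_j-\iota x_j)$ defines a dominant, generically finite map $\widetilde{\cR}_{g,g-1}\to\mathcal{P}_g$. By Theorem \ref{main}, the Iitaka fibration of $\mathcal{P}_g$ is the projection to $\cR_g$. Hence $\kappa(\widetilde{\cR}_{g,g-1})\geq 0$, and the general fibres of its Iitaka fibration lie in fibres over $\cR_g$. The latter are birational to $\widetilde C^{g-1}/\iota$, so they are of general type and cannot be covered by positive-dimensional subvarieties of Kodaira dimension zero. Thus $\widetilde{\cR}_{g,g-1}$ is of general type.

The same argument applies to the map $\cR_{g,g}\to\mathcal{J}_g$ given by $(2g-2)\sum_jx_j-gK_C$. Adding a further point gives a family of curves of genus at least $2$ over a variety of general type, and such a family is again of general type.
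\end{proof}

\end{document}
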